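# When propositional dynamic logic captures first-order logic over message sequence charts

Claude

*Autonomous unpublished manuscript*

## Abstract

Bollig, Kuske and Meinecke introduced a propositional dynamic logic (PDL) for message sequence charts and left open whether it captures first-order logic. We answer this question for every communication architecture. PDL captures first-order logic if and only if each connected component of the architecture has at most one cycle, and this cycle is directed. When any two processes can communicate, the answer is thus yes for two processes and no for three or more. No bound on the channels is assumed.

The positive half eliminates the loop operator from the star-free PDL of Bollig, Fortin and Gastin. It adapts to unbounded channels the method by which Adsul et al. replace equality tests between events with modular counters. We also show that, on existentially bounded charts over any architecture, PDL is as expressive as monadic second-order logic.

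## 1 Introduction

Message sequence charts (MSCs) describe the executions of processes that communicate through FIFO channels. Since channels are unbounded, the correspondences between logics and automata known for words and Mazurkiewicz traces do not all carry over. Communicating finite-state machines (CFMs) match only an existential fragment of monadic second-order logic (MSO), and they are not closed under complement [5]. This has prompted a search for specification logics that are closed under negation and still translate into CFMs.

Our main result determines when one such logic contains first-order logic (FO). We first recall where the question comes from.

PDL originates in [7]. Bollig, Kuske and Meinecke [4] adapted it to MSCs. In their logic, a path expression is a regular expression over process steps, message steps and tests, and it is followed either forward or backward. They translated PDL into CFMs, and left open whether PDL captures FO. Mennicke [10] studied model checking for an extension with converse and repeat.

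The closest work is that of Bollig, Fortin and Gastin [3], who proved that FO is equivalent to a star-free PDL. Their logic has an operator $\mathsf{Loop}(\pi)$, which tests whether $\pi$ leads from an event back to that same event. They implement it in a CFM by guessing a colouring of the events, which a PDL formula cannot do. To our knowledge, the question of [4] has remained open.

For traces, Adsul, Gastin, Kulkarni and Weil [1] recently removed similar comparison tests from the logic of [2]. Their idea is to treat equality as a separation problem. If two addresses denote different events, a suitable monotone counter differs on these events by a nonzero bounded amount. The value of the counter modulo a constant then tells them apart.

We carry this idea over to unbounded channels. The counters of [1] are no longer adequate, since arbitrarily many messages may be in transit. On a directed ring, we count the turns that information has made around the ring. Modulo a constant, this counter separates the events where a new turn begins, and we show that every nontrivial loop passes through such an event. Parts of the architecture without cycles are removed by cancellation.

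We then prove that this is as far as one can go. On every other architecture, a single loop test escapes PDL. The proof unfolds a chart that has a loop into one that has none, and shows by counting that a given formula cannot distinguish all such pairs.

The paper is arranged as follows. Section 2 presents MSCs and PDL. Section 3 proves both halves of the classification. Section 4 draws consequences and treats bounded channels, and Section 5 concludes.

## 2 Propositional Dynamic Logic over Message Sequence Charts

### 2.1 Basic notions about MSCs

An *architecture* is a finite set of processes together with a set of *channels*, which are ordered pairs of distinct processes. We view it as a multigraph with one edge per channel. Cycles are simple, and two opposite channels form a cycle of length 2. A cycle is *directed* if it can be traversed following the direction of all its channels. The architecture is *ring-like* if each connected component has at most one cycle and all cycles are directed.

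Fix a finite alphabet $\Sigma$. Each letter specifies a process and is either internal, a send on a channel leaving that process, or a receive on a channel entering it. Every channel has at least one send letter and one receive letter.

An *MSC* is a finite nonempty set of $\Sigma$-labelled events satisfying three conditions.

1. The events of each process are linearly ordered. They form its *line*, whose successor relation is written $\to$.
2. Each channel $c$ has as many sends as receives. We write $e\lhd_c f$ if, for some $k$, $e$ is the $k$-th send and $f$ the $k$-th receive on $c$. The union of the $\lhd_c$ is $\lhd$.
3. The relation ${\to}\cup{\lhd}$ is acyclic. Its reflexive transitive closure is $\le$.

The sends and receives on $c$ are the *$c$-events*. FO and MSO may use the letters and the relations $\to$, $\lhd$ and $\le$.

### 2.2 Syntax and semantics of PDL

The sentences, event formulas and path formulas of PDL [4] are given by

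$$
\begin{aligned}
\Phi&::=\mathsf E\varphi\mid\Phi\vee\Phi\mid\neg\Phi\\
\varphi&::=a\mid\varphi\vee\varphi\mid\neg\varphi\mid\langle\pi\rangle\varphi\mid\langle\pi\rangle^{-1}\varphi\\
\pi&::=\mathsf{proc}\mid\mathsf{msg}\mid\varphi?\mid\pi+\pi\mid\pi\cdot\pi\mid\pi^*
\end{aligned}
$$

Path formulas denote binary relations in the usual way, with $\mathsf{proc}$ denoting $\to$ and $\mathsf{msg}$ denoting $\lhd$. The formula $\langle\pi\rangle\varphi$ holds at $e$ if $\pi$ leads from $e$ to an event satisfying $\varphi$. The formula $\langle\pi\rangle^{-1}\varphi$ holds at $e$ if $\pi$ leads to $e$ from an event satisfying $\varphi$. The sentence $\mathsf E\varphi$ holds if some event satisfies $\varphi$.

We allow sentences to occur as event formulas. This does not change which sentences can be expressed, since an inner sentence is removed by a case distinction on its truth value. A set of events is *definable* if one event formula defines it in all MSCs over the architecture. A *colouring* maps events to a finite set and has definable classes.

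**Example 2.1.** Take the channels $(p,r)$, $(p,q)$ and $(q,r)$. Suppose that $p$ sends every item twice, once directly to $r$ and once through $q$. The line of $r$ is then an arbitrary interleaving of direct and relayed copies. FO can say that the two copies of some item arrive consecutively, the direct one first. We will see that PDL cannot.

## 3 First-Order Completeness of PDL

This section proves our main result.

**Theorem 3.1.** *Over the MSCs of a given architecture, every FO sentence is equivalent to a PDL sentence if and only if the architecture is ring-like.*

We use the following theorem of [3].

**Theorem 3.2.** *Every FO sentence is equivalent, over MSCs, to a Boolean combination of sentences $\mathsf E\varphi$. Here $\varphi$ is built from letters using Boolean connectives, $\langle\pi\rangle\varphi$ and $\mathsf{Loop}(\pi)$, and $\pi$ is a concatenation of the following steps:*

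- *a test $\varphi?$;*
- *a move forward, or backward, along a line, all events strictly in between satisfying some $\varphi$;*
- *$\lhd_c$ or its converse;*
- *$\mathsf{jump}_{p,q}$, which relates every event of $p$ to every event of $q$.*

*The formula $\mathsf{Loop}(\pi)$ holds at $e$ if $\pi$ relates $e$ to itself.*

*Proof of Theorem 3.1.* If the architecture is not ring-like, apply Theorem 3.8. Otherwise, we show by induction that the event formulas of Theorem 3.2 are definable.

Let $\pi$ be a path whose subformulas are definable. Images and preimages of definable sets under each step of $\pi$ are definable. For jumps this uses an inner sentence, and for the other steps it follows from Lemma 3.3. This handles $\langle\pi\rangle\varphi$.

If $\pi=\pi_1\cdot\mathsf{jump}_{p,q}\cdot\pi_2$, then $\mathsf{Loop}(\pi)$ is the intersection of the $\pi_1$-preimage of the line of $p$ with the $\pi_2$-image of the line of $q$. If $\pi$ has no jump, it is a finite union of routes, as defined in Section 3.1, and Theorem 3.5 applies. ∎

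### 3.1 Line relations and their properties

A *line relation* on a process $p$ is a binary relation on its line that is MSO-definable in the word of colours of that line, for some colouring. Line relations are closed under composition and converse. By Büchi's theorem [6], each is recognized by a morphism from words with two marked positions to a finite monoid.

A *route* is a composition
$$\pi=\sigma_0\,m_1\,\sigma_1\cdots m_n\,\sigma_n,$$
where each $m_i$ is some $\lhd_c$ or its converse, and each $\sigma_i$ is a line relation on the appropriate process. The route is *closed* if it starts and ends on the same process. We write $\mathsf{Loop}(\pi)$ for the set of events that $\pi$ relates to themselves.

**Lemma 3.3.** *An MSO-definable subset of a coloured line is definable. Images and preimages of definable sets under routes are definable.*

*Proof.* By Büchi's theorem, such a subset is a finite union of sets of the following form: the event has a given colour, the word before it lies in a regular language, and the word after it lies in another. A regular expression gives a backward modality for the word before and a forward modality for the word after.

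The second claim follows for line relations. It is immediate for $\lhd_c$ and its converse, hence holds for routes. ∎

The next lemma moves line relations across a channel. Let $c$ be a channel between $p$ and $q$, in either direction. Let $m$ be the order-preserving bijection from the $c$-events of $p$ to those of $q$. For $e$ on $p$, let $\hat e$ be the last $c$-event at or before $e$, or the first $c$-event after $e$ if there is none.

**Lemma 3.4.**

1. *If $\sigma$ is a line relation on $q$, then $m\sigma m^{-1}$ is a line relation on $p$.*
2. *If $\sigma$ is a line relation on $p$, there are a colouring $\theta$ and line relations $\sigma^t$, one per colour $t$, such that for every event $e$ and every $c$-event $x$ of $p$,*
$$e\,\sigma\,x\iff\hat e\,\sigma^{\theta(e)}\,x.$$

*Proof.* Let $h$ be a morphism recognizing $\sigma$.

(1) Write the line of $q$ as $u_0f_1u_1\cdots f_nu_n$, where the $f_i$ are its $c$-events. Colour $f_i$ with its own colour, $h(u_{i-1})$ and $h(u_i)$, and copy this colour to $m^{-1}(f_i)$. This is a colouring by Lemma 3.3. The $h$-image of the line of $q$ with marks on $f_i$ and $f_j$ is then a product of elements read, in order, at the $c$-events of $p$. MSO can evaluate such a product.

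(2) Let $\theta(e)$ record whether $\hat e$ is equal to, before, or after $e$. In the last two cases, let $u$ be the maximal factor that contains $e$ and no $c$-event, and let $\theta(e)$ also record the $h$-image of $u$ with $e$ marked. The factor $u$ is adjacent to $\hat e$ and does not contain $x$. So MSO computes the $h$-image of the marked line from $\theta(e)$, $\hat e$ and $x$. ∎

### 3.2 Expressing loops in PDL

**Theorem 3.5.** *Over a ring-like architecture, $\mathsf{Loop}(\pi)$ is definable for every closed route $\pi$.*

*Overview of the proof.* A closed route is *winding* if it has at least one message step and all its message steps follow one directed cycle forward. Section 3.2.1 reduces the theorem to winding routes (Proposition 3.6). Section 3.2.2 reduces these to the existence of a counter with good separation properties (Proposition 3.7). Section 3.2.3 constructs the counter.

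#### 3.2.1 Reducing loops to winding loops

**Proposition 3.6.** *If $\pi$ is winding, then $\mathsf{Loop}(\pi)$ is definable.*

We postpone its proof and first derive the theorem.

*Proof of Theorem 3.5.* We argue by induction on the number $n$ of message steps. If $n=0$, Lemma 3.3 applies. If $m_{i+1}=m_i^{-1}$ for some $i$, Lemma 3.4(1) removes these two steps.

Suppose next that $m_n=m_1^{-1}$, and write $\pi=\sigma_0\,m\,\rho\,m^{-1}\sigma_n$. Apply Lemma 3.4(2) to $\sigma_0$ and to the converse of $\sigma_n$, with a common colouring $\theta$. An event $e$ of colour $t$ belongs to $\mathsf{Loop}(\pi)$ if and only if $\hat e$ exists and $m(\hat e)$ belongs to $\mathsf{Loop}(\pi_t)$, where
$$\pi_t=(m^{-1}\sigma_0^t\,m)\;\rho\;(m^{-1}\sigma_n^t\,m).$$
Both brackets are line relations by Lemma 3.4(1), so $\pi_t$ is a closed route with $n-2$ message steps. The map $e\mapsto m(\hat e)$ is a route. We conclude by induction and Lemma 3.3.

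In the remaining case, $m_1,\dots,m_n$ form a closed walk in the architecture that never backtracks, even cyclically. Such a walk cannot enter a tree hanging from the cycle, and it cannot turn around on the cycle. It therefore goes round the cycle in one direction. Since the cycle is directed, $\pi$ or its converse is winding. These two routes have the same loops, so Proposition 3.6 applies. ∎

#### 3.2.2 Reduction of winding loops to a separating counter

Fix a directed cycle $p_0,\dots,p_{k-1}$. We call its processes and channels, and their messages, sends and receives, those of the *ring*.

**Proposition 3.7.** *One can assign a level $\mathrm{lev}(e)\in\mathbb N$ to each event of a ring process so that the following hold. For $j\ge1$, call* gate *the first event $g(j,p)$ of level $j$ on $p$, when it exists.*

1. *A ring message raises the level by 1 if it enters $p_0$, and preserves the level otherwise.*
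2. *Each line starts at level 0 or 1, and each process step raises the level by 0 or 1.*
3. *For every $N\ge1$, the level modulo $N$ is a colouring. The set of gates is definable.*
4. *If $g(j,p)$ exists, so does $g(j,p_0)$. For each ring process $p$, the pairs $(g(j,p_0),g(j,p))$ form a route $\gamma_p$.*

The proof is given in Section 3.2.3. The point of the proposition is that, among the gates of one process whose levels lie within distance $D$ of a given level, the level modulo $2D+1$ separates any two.

*Proof of Proposition 3.6.* Let $\pi$ go $w\ge1$ times round the ring.

*A walker for $\pi$.* Each line relation is computed by a finite automaton that walks from the first argument to the second and performs definable tests. At the two ends it tests the monoid images of the outer factors, and on the way it multiplies the images of the letters. Chaining these automata with the message steps gives a *walker* for $\pi$. It has an initial state $s_{\rm in}$ and a final state $s_{\rm fin}$, and its state records how many message steps have been taken.

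A run of the walker, between any two states, is *simple* if none of its intermediate configurations is at a gate. Runs of length zero are simple. The simple runs from one given state to another form a finite union of routes.

By Proposition 3.7(2), a process step changes the level by at most 1, and only if one of its ends is a gate. So at most two process steps of a simple run change the level. Its messages add at most $w$. Hence a simple run changes the level by at most $D=w+2$.

*Separation.* Fix states $s$ and $t$, a ring process $p$, an integer $d$ with $|d|\le D$, and a definable set $Y$. We claim that the following sets are definable.

- (F) The events $e$ such that a simple run leads from $(e,s)$ to $(g(\mathrm{lev}(e)+d,p),t)$, and this gate belongs to $Y$.
- (B) The events $e$ such that a simple run leads from $(g(\mathrm{lev}(e)+d,p),t)$ to $(e,s)$.

Split these sets according to the residue $r$ of $\mathrm{lev}(e)$ modulo $2D+1$. The other end of a simple run has level within $D$ of $\mathrm{lev}(e)$. So it is the required gate exactly when it is a gate on $p$ with residue $r+d$. The claim follows from Lemma 3.3 and Proposition 3.7(3).

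*Runs between gates.* Let $H$ be the graph whose vertices are pairs of a gate and a state, and whose edges are simple runs. Colour $g(j,p_0)$ with the set of tuples $(p,s,d,p',s')$ such that $H$ has an edge from $(g(j,p),s)$ to $(g(j+d,p'),s')$. Also record in this colour which gates $g(j,p)$ exist. By (F) and the routes $\gamma_p$, this is a colouring.

The gates of $p_0$ are $g(1,p_0),g(2,p_0),\dots$, in this order, and $|d|\le D$ in every tuple. Thus $H$ is MSO-interpretable in the coloured line of $p_0$, and reachability in $H$ is MSO-definable there. For fixed $p,s,d,p',s'$, let
$$Y(p,s,d,p',s')=\{\,g(j,p)\mid (g(j,p),s)\text{ reaches }(g(j+d,p'),s')\text{ in }H\,\}.$$
This set is definable, by Lemma 3.3 and transport along $\gamma_p$.

*Conclusion.* Consider a run from $(e,s_{\rm in})$ to $(e,s_{\rm fin})$. Its messages raise the level by $w\ge1$, so some process step lowers the level. The run therefore visits a gate. Cut it at its first and last visits to gates. We find that $e\in\mathsf{Loop}(\pi)$ if and only if there are $p,p',s,s'$ and $|d|,|d'|\le D$ such that:

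- a simple run leads from $(e,s_{\rm in})$ to $(g(\mathrm{lev}(e)+d,p),s)$, and this gate belongs to $Y(p,s,d'-d,p',s')$;
- a simple run leads from $(g(\mathrm{lev}(e)+d',p'),s')$ to $(e,s_{\rm fin})$.

These conditions are instances of (F) and (B). ∎

#### 3.2.3 Construction of the counter

*Proof of Proposition 3.7.* Let $e$ be an event of a ring process. If no ring receive occurs at or before $e$ on its line, call $e$ *fresh* and put $\mathrm{lev}(e)=0$. Otherwise, let $s$ be the send of the last such receive. Put $\mathrm{lev}(e)=\mathrm{lev}(s)+1$ if $e$ is on $p_0$, and $\mathrm{lev}(e)=\mathrm{lev}(s)$ otherwise. The recursion is well founded because $s<e$, and it gives (1).

(2) Let $e\le e'$ lie on one line, with $e$ not fresh. By the FIFO condition, the associated sends satisfy $s\le s'$. Induction on the causal past then shows that levels are nondecreasing along lines.

Now let $e$ have level $j+1\ge2$. Pass from $e$ to its associated send, and repeat this $k$ times in all. Every event met has level at least $j\ge1$, so none is fresh. Exactly one of the $k$ messages enters $p_0$. We thus reach an earlier event of level $j$ on the line of $e$. No positive level is skipped, which proves (2).

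(3) Consider the forward paths that start at a fresh event and use only ring messages and process steps that do not enter a ring receive. Every event $e$ of a ring process ends such a path. On every such path, the number of messages entering $p_0$ is $\mathrm{lev}(e)$.

A finite automaton counts these messages modulo $N$, so one backward modality defines each residue. By (2), the gates are the events whose level differs in parity from that of their predecessor, taken to be 0 if there is no predecessor.

(4) Let $i\ge1$, and suppose that $g(j,p_i)$ exists. It is a ring receive, and its send is the first ring send of level $j$ on $p_{i-1}$. In particular $g(j,p_{i-1})$ exists.

So $g(j,p_i)$ is reached from $g(j,p_{i-1})$ by moving to the next ring send, provided no further gate is passed, and following its message. Whenever this move succeeds, it reaches $g(j,p_i)$. The move is a route, and composing these routes gives $\gamma_p$. ∎

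### 3.3 A loop that PDL cannot express

**Theorem 3.8.** *Over an architecture that is not ring-like, some existential FO sentence is not equivalent to any PDL sentence.*

The proof goes through a statement about words. A word over $\{a,b\}$ is *balanced* if it has as many $a$'s as $b$'s. The $k$-th $a$ and the $k$-th $b$ of a balanced word are *partners*. A *contact* is an $a$ that is immediately followed by its partner.

A set of positions, defined uniformly in all balanced words, is *layered* if it is obtained from the set of $a$-positions by finitely many operations of two kinds:

- an MSO definition using the order and previously obtained sets;
- the replacement of each position by its partner.

**Proposition 3.9.** *The existence of a contact in a nonempty balanced word is not a Boolean combination of statements that layered sets are nonempty.*

We prove this in Section 3.3.2, after deducing the theorem from it.

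#### 3.3.1 Reducing charts to words

*Proof of Theorem 3.8.* A *scheme* is a cycle of nodes $v_0,\dots,v_{k-1}$ together with a linear order on these nodes. Each node is assigned a process. Each edge is oriented and assigned a channel between the corresponding processes. We require that:

- every edge points forward in the linear order;
- if two edges share a channel, then the source and target of one strictly precede the source and target of the other;
- the channel of the edge between $v_0$ and $v_1$ is used by no other edge.

*Existence of a scheme.* If the architecture has a cycle that is not directed, that cycle with a topological order is a scheme.

Otherwise, some component has two directed cycles $C$ and $C'$. They share at most one process. Indeed, if they shared more, two processes would be joined by three internally disjoint paths, and two of these paths would form a cycle that is not directed.

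Take a shortest path, possibly of length zero, from a process $u$ of $C$ to a process $v$ of $C'$. Make two copies of this path. Use $C$ to join the first copy of $u$ to the second, and $C'$ to join the first copy of $v$ to the second. Order the nodes as follows: the first copy of the path in topological order, then the inner nodes of $C$ and of $C'$ along these cycles, then the second copy in topological order. Let $v_0$ be the first copy of $u$, and let $v_1$ be its successor along $C$. This is a scheme.

*The charts.* Let $w$ be a balanced word with $\ell\ge1$ occurrences of $a$. In the MSC $M_w$, each edge of the scheme carries $\ell$ messages.

The events of node $v_0$ spell $w$. Here $a$ stands for an event of the edge shared with $v_1$, and $b$ for an event of the edge shared with $v_{k-1}$. Every other node consists of $\ell$ consecutive pairs of events, each pair having one event for each incident edge, in a fixed order. Each process executes its nodes in the linear order. The first two requirements on schemes make $M_w$ acyclic and FIFO.

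Start at the $i$-th $a$-event, and alternately cross a message and step to the other event of a pair. After one tour of the scheme, we arrive at the $i$-th $b$-event. The $a$-events are recognizable by their letter, and the tour is a fixed sequence of steps. So one existential FO sentence holds in $M_w$ exactly when $w$ has a contact.

*PDL defines only layered sets.* Attach each event of $v_0$ to its own position in $w$. Attach both events of the $i$-th pair of any other node to the $i$-th $a$. Every event is then given by a position and one of finitely many sorts. Call a set of events layered if its part in each sort is layered.

In this representation, $\to$ is MSO-definable in $w$. A message joins two events attached to the same position or to partners.

We claim that every event formula defines a layered set. Letters and Boolean connectives are clear. For $\langle\pi\rangle\varphi$, take a finite automaton for $\pi$. A forward path in $M_w$ uses fewer than $k$ messages, since messages lead to later nodes and process steps never lead to earlier ones.

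For each state and each $i$, consider the set of events from which the automaton can accept, at an event satisfying $\varphi$, using at most $i$ messages. This set is layered, by induction on $i$: one message step costs at most a passage to partners, and the process steps before it are covered by an MSO definition. Backward modalities are symmetric.

A PDL sentence equivalent to our FO sentence would therefore contradict Proposition 3.9. ∎

#### 3.3.2 Stable contexts and the unfolding of contacts

Fix a Boolean combination as in Proposition 3.9. We first put it in algebraic form.

Let $\lambda_0$ label each position with its letter. Given a labelling $\lambda_j$ and a morphism $\psi_j$ from words of $\lambda_j$-labels to a finite monoid $N_j$, let $\lambda_{j+1}(x)$ consist of four items:

- the $\psi_j$-image of the prefix before $x$;
- $\lambda_j(x)$;
- the $\psi_j$-image of the suffix after $x$;
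- the $\lambda_j$-label of the partner of $x$.

By Büchi's theorem, each operation in the definition of a layered set is accounted for by one such step. Hence there are $\psi_0,\dots,\psi_m$ such that the $\psi_m$-image of the $\lambda_m$-labelled word determines the truth of our Boolean combination.

Let $N=N_0\times\dots\times N_m$. A *context* is a pair $(l,r)\in N\times N$. To label a balanced word *in context* $(l,r)$, proceed as above, but multiply the images of prefixes by $l_j$ on the left, and those of suffixes by $r_j$ on the right. The context $(1,1)$ gives the original labelling.

The *value* of a factor is the tuple of its images under $\psi_0,\dots,\psi_m$. We write $W[l,r]$ for the value of the whole word $W$. "Below $j$" refers to the components of index less than $j$. The labelling $\lambda_j$, and hence the $j$-th component of every value, depends only on the context below $j$.

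If a labelled word is written $XYZ$, the *surrounding* of $Y$ is $(l\cdot\mathrm{value}(X),\ \mathrm{value}(Z)\cdot r)$. When $X$ and $Y$ are balanced, $Y$ is closed under partners, and it is labelled as the word $Y$ would be in this surrounding.

The *type* of a balanced word $W$ is the map $(l,r)\mapsto W[l,r]$. In $WW'$, the values $x$ and $x'$ of the two factors satisfy
$$x=W[l,x'r],\qquad x'=W'[lx,r].$$
These equations have a unique solution, found component by component. So types form a finite semigroup under concatenation, and every balanced word has a power of idempotent type.

A context $(l,r)$ is *stable* for $W$ if $l\cdot W[l,r]=l$ and $W[l,r]\cdot r=r$. Let $\mathrm{St}(W)$ be the set of these contexts. Induction on the components gives the following fact.

$(\ast)$ If $(l,r)$ is stable below $j$ for both $W$ and $W'$, then both factors of $WW'$ have surrounding $(l,r)$ below $j$. Consequently $(WW')[l,r]_j=W[l,r]_j\,W'[l,r]_j$.

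Put $n=2m+3$. If $W$ has $\ell$ occurrences of $a$, its *unfolding* is $a^\ell W^nb^\ell$. In the unfolding, the $i$-th $a$ of each copy of $W$ is the partner of the $i$-th $b$ of the next block. If $W$ begins with $a$ and ends with $b$, the unfolding thus has no contact.

**Lemma 3.10.** *Let $W$ have idempotent type. Label a balanced word that begins with $W^n$, or with the unfolding of $W$, in any context. Then the surrounding of the middle copy of $W$ is stable for $W$.*

*Proof.* We prove the following by induction on $j\le m+1$. The copies numbered $j+1,\dots,n-j$ have a common surrounding $(l,r)$ below $j$, and it is stable below $j$ for $W$. Moreover, if $j\le m$, their $\lambda_j$-labelling is that of $W$ in this context.

This is trivial for $j=0$. Assume it for some $j\le m$. These copies all have the same $j$-th value $x=W[l,r]_j$. By $(\ast)$ and idempotence, $x^2=x$. Hence all of them except the first and the last have a common $j$-th surrounding, of the form $(l'x,\ xr')$. It is stable at index $j$.

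Take a position in one of these inner copies. Its partner lies in the same copy or an adjacent one, at the place of its partner in $W$. So the partner has the same $\lambda_j$-label as in $W$. If $j<m$, all four items of $\lambda_{j+1}$ therefore agree with those of $W$.

For $j=m+1$, only the middle copy remains. ∎

*Proof of Proposition 3.9.* Consider the contact-free balanced words of idempotent type that begin with $a$ and end with $b$. Some power of $aabb$ is one. Among them, choose $U$ with $|\mathrm{St}(U)|$ minimal.

Let $W$ be a power of $U\,ab\,U$ with idempotent type. It has a contact. Let $Z$ be a power of the unfolding of $W$ with idempotent type. It has no contact, so
$$|\mathrm{St}(U)|\le|\mathrm{St}(Z)|.\tag{1}$$

Next we show that
$$|\mathrm{St}(Z)|\le|\mathrm{St}(W)|.\tag{2}$$
Write $Z=XWY$, where the displayed $W$ is the middle copy of the first unfolding. Label $Z$ in a stable context $(l,r)$, and let $x,u,y$ be the values of the three factors. By Lemma 3.10, $(l^*,r^*)=(lx,yr)$ belongs to $\mathrm{St}(W)$. Stability for $Z$ gives
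$$l=l^*uy,\qquad r=xur^*.$$
The $j$-th components of $x,u,y$ depend only on $(l,r)$ below $j$. So $(l^*,r^*)$ determines $(l,r)$, component by component. The map $(l,r)\mapsto(l^*,r^*)$ is injective, which proves (2).

We also have
$$\mathrm{St}(W)\subseteq\mathrm{St}(U).\tag{3}$$
Let $(l,r)\in\mathrm{St}(W)$, and suppose that it is stable below $j$ for $U$. Put $x=W[l,r]_j$ and $y=U[l,r]_j$. The words $WU$, $UW$ and $W$ have the same type, so $xy=yx=x$ by $(\ast)$. Then $l_jy=l_jxy=l_jx=l_j$, and symmetrically $yr_j=r_j$. Induction on $j$ proves (3).

Together, (1)–(3) give $\mathrm{St}(W)=\mathrm{St}(U)$.

Finally, label $U^n$ in context $(1,1)$. By Lemma 3.10, the surrounding $(l,r)$ of its middle copy is stable for $U$, hence also for $W$. Replace this copy by $W$. Both middle factors are absorbed by $l$ and by $r$. By induction on the components, the two outer factors keep their surroundings and labels, and the new middle factor has surrounding $(l,r)$.

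Therefore $U^n$ and $U^{m+1}WU^{m+1}$ both have value $lr$. The first has no contact and the second has one. ∎

## 4 Applications

### 4.1 Complete architectures and the loop operator

The question of [4] concerns the architecture with a channel between every ordered pair of distinct processes. With two processes, this is a directed ring. With three or more, it contains the triangle of Example 2.1.

**Corollary 4.1.** *Over the complete architecture, PDL captures FO if and only if there are at most two processes.*

The proof of Theorem 3.1 shows that the logic of Theorem 3.2 without $\mathsf{Loop}$ is contained in PDL over every architecture. This gives a second consequence.

**Corollary 4.2.** *Over an architecture that is not ring-like, $\mathsf{Loop}$ cannot be removed from the logic of Theorem 3.2, even if arbitrary forward and backward PDL modalities are added.*

### 4.2 Bounded channels

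An MSC is *existentially $B$-bounded* if it has a linearization in which no channel ever holds more than $B$ messages. On such charts the obstacle of Section 3.3 disappears, and the power of PDL can be described exactly.

**Theorem 4.3.** *For every architecture and every $B\ge1$, PDL and MSO have the same expressive power over existentially $B$-bounded MSCs.*

We combine the encoding of bounded MSCs as traces [8, 9] with the main theorem of [1]. That theorem states that every regular trace language is defined by a Boolean combination of sentences "process $i$ has a last event, and it satisfies $\varphi$". Here $\varphi$ is built from letters, Boolean connectives and modalities $\langle\pi\rangle\varphi$. Each $\pi$ is a regular expression over tests and the backward step along one process.

*Proof.* The translation of PDL into MSO is standard.

For the converse, extend the letter of the $k$-th send and of the $k$-th receive of each channel with $k\bmod B$. Add a new process, called a *slot*, for each channel $c$ and each residue $i$. An event belongs to its own process and, if it is a $c$-event with residue $i$, to the slot $(c,i)$.

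In a $B$-bounded linearization, each slot sees a send, its receive, the send $B$ messages later, its receive, and so on. Consider the trace of such a linearization. In it, $\to$ is the successor relation on the original processes, and $\lhd$ joins each send to its successor on its slot. An MSO sentence on MSCs thus translates into an MSO sentence on traces. This defines a regular trace language [11], to which the theorem of [1] applies.

We translate the resulting formula into PDL by induction. The extended letters are definable by Lemma 3.3. Each modality, and each statement about a last event, is an MSO property of one line of the trace, coloured by the subformulas.

For an original process, Lemma 3.3 applies directly. For a slot, first copy the colour of each receive to its send. The line of the slot is then MSO-interpretable in the coloured line of the sender. By Lemma 3.3 we can compute, at each send, the results for that send and for its receive. The latter is carried over by the message. ∎

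## 5 Conclusion

We have shown that PDL captures first-order logic over message sequence charts precisely on ring-like architectures. On these, a modular count of turns around the ring provides the separating formulas that replace loop tests. Elsewhere, one loop test is already beyond PDL, unless the channels are existentially bounded.

Our lower bound relies on each path formula being followed in a single direction, as in [4]. It does not cover the extension in which forward and backward steps are mixed under a Kleene star. Whether that logic captures FO over all architectures is a natural next question. It would also be interesting to extend the positive results to infinite charts, and to determine the cost of eliminating loops.
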